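\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}

\begin{document}

\title{Cubulation of Bruhat graphs and affine type $A$: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop, Mili\'cevi\'c, and Thomas proved that if a minimal nonspherical Coxeter system has infinitely many elements $y$ for which the Bruhat graph of $[1,y]$ can be cubulated, then the system is of affine type $A$. We give a short proof of this theorem, in which, as in theirs, cubulations preserve rank. We count the elements of lengths two and three, and evaluate the Poincar\'e series at infinity. This replaces the theory of growth, Bott's formula, and the table of exponents. We then show that an arbitrary Coxeter system of finite rank has infinitely many such elements exactly when it has a subsystem of affine type $A$.
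\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank $n=|S|$, and let $y\in W$. A \emph{cubulation} of the Bruhat graph of $[1,y]$ arranges this interval, rank by rank, as the integer points of a box, so that each unit step is an edge; the definition is in Section~\ref{sec:cubulations}. Cubulations were introduced by Bishop, Mili\'cevi\'c, and Thomas~\cite{BMT}. For finite $W$ they have also been studied under the name \emph{Lehmer codes}, by Bolognini and Sentinelli~\cite{BS} and by Gaetz and Gao~\cite{GG}. A cubulation factors the Poincar\'e polynomial $p_y(q)=\sum_{x\le y}q^{\ell(x)}$ into \emph{$q$-analogs} $[a]_q=1+q+\dots+q^{a-1}$.

Our purpose is to give a simpler proof of the main theorem of~\cite{BMT} on infinite groups, established in Section~5 of that paper. It concerns \emph{minimal nonspherical} systems, those for which $W$ is infinite and all proper standard parabolic subgroups are finite.

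\begin{restatable}[Bishop--Mili\'cevi\'c--Thomas]{theoremx}{MainTheorem}\label{thm:main}
Let $(W,S)$ be minimal nonspherical of rank $n$. Suppose that the Bruhat graph of $[1,y]$ can be cubulated for infinitely many $y\in W$, or merely that $p_y$ is a product of $q$-analogs for infinitely many $y\in W$. Then $(W,S)$ is of type $\tilde A_{n-1}$.
\end{restatable}

The proof in~\cite{BMT} has three stages. A limiting argument first shows that the Poincar\'e series of $W$ has the form $\prod_i(1-q^{a_i})/(1-q)^n$. Hence $W$ has polynomial growth, and so it is affine, by Terragni's lower bound on growth rates~\cite{Terragni} or by hyperbolic geometry~\cite[Remark~5.8]{BMT}. Finally, Bott's formula and the table of exponents exclude the affine types other than $\tilde A$.

We keep the idea of the first stage, which we shorten by passing to a subsequence, and we replace the other two stages. Letting $q\to\infty$ shows that the $a_i$ sum to $n$ and are odd in number. Counting elements of lengths two and three shows how many $a_i$ equal $2$ and $3$. These facts determine the diagram. Besides basic properties of reduced words, we need only the list of \emph{finite} Coxeter diagrams; neither the affine nor the hyperbolic classification is used. The value at infinity comes from a classical alternating sum (see Steinberg~\cite{Steinberg} and \cite[Section~5.12]{Humphreys}), and is an easy case of the reciprocity studied by Charney and Davis~\cite{CD}. We include its proof.

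One convention needs comment. Our cubulations preserve rank, and this is the notion with which~\cite{BMT} works: their proof rests on it through \cite[Proposition~3.6]{BMT}, and their constructions and computer search are of this kind. However, \cite[Definition~3.5]{BMT} is worded so as to admit longer edges of the Bruhat graph as well, and preservation of rank is then treated as automatic. Remark~\ref{rmk:long} shows that it is not. We do not prove the theorem for that wider reading, and the argument of~\cite{BMT} does not cover it either.

Related finiteness theorems are known for palindromic Poincar\'e polynomials. Billey and Mitchell~\cite[Corollary~1.5]{BM} proved one for affine Grassmannians outside type $A$. Richmond and Slofstra~\cite[Section~3]{RS} proved one for Coxeter groups avoiding certain rank three subsystems, also by examining only a few coefficients. For cubulations, Theorem~\ref{thm:main} leads to an answer for all Coxeter systems.

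\begin{restatable}{theoremx}{GeneralTheorem}\label{thm:general}
Let $(W,S)$ be any Coxeter system of finite rank. The Bruhat graph of $[1,y]$ can be cubulated for infinitely many $y\in W$ if and only if $(W,S)$ has a standard parabolic subsystem of type $\tilde A_k$ for some $k\ge1$.
\end{restatable}

The ``if'' direction for $k=1,2$ is in \cite[Sections~4.1 and~6.2]{BMT}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the textbook facts that we use. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:general} is a supplement, in which we prove Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

We collect facts on Coxeter systems in Section~\ref{sec:coxeter}, and define cubulations in Section~\ref{sec:cubulations}.

\subsection{Coxeter systems and their diagrams}\label{sec:coxeter}

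Write $\ell$ for length, $\le$ for Bruhat order, and $X(q)=\sum_{x\in X}q^{\ell(x)}$ for $X\subseteq W$. For $J\subseteq S$, let $W_J=\langle J\rangle$, and let $W^J$ be the set of $w$ with $\ell(ws)>\ell(w)$ for all $s\in J$. The \emph{diagram} $\G$ is the graph on $S$ joining $s$ and $t$ when the order $m_{st}$ of $st$ is at least $3$. Call an edge \emph{heavy} if $m_{st}\ge4$, allowing $m_{st}=\infty$. Type $\tilde A_1$ is the infinite dihedral group, and for $n\ge3$ type $\tilde A_{n-1}$ is the $n$-cycle without heavy edges.

\begin{enumerate}[(F1)]
\item We have $x\le y$ if and only if a given reduced word for $y$ has a reduced word for $x$ as a subword \cite[Theorem~2.2.2]{BB}.
\item A word in distinct generators is reduced, and any two reduced words for one element are connected by braid moves \cite[Theorem~3.3.1]{BB}.
\item We have $W(q)=W^J(q)W_J(q)$ for all $J\subseteq S$. If $W$ is infinite, then every $w$ satisfies $\ell(ws)>\ell(w)$ for some $s\in S$ \cite[Propositions~2.4.4 and~2.3.1]{BB}.
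\item The diagram of a finite Coxeter group has no cycle. The groups of types $A_k$, $B_k$, and $D_k$ are finite, and they are the only finite ones with a connected diagram on $k\ge9$ vertices \cite[Chapter~2 and Section~6.4]{Humphreys}.
\end{enumerate}

A minimal nonspherical system has $n\ge2$. Its diagram is connected, since otherwise $W$ would be a product of two finite groups.

\subsection{Cubulations}\label{sec:cubulations}

The \emph{Bruhat graph} has an edge $x\to xt$ whenever $t$ is a reflection and $\ell(xt)>\ell(x)$. The edges that raise length by one are the covering relations of Bruhat order. The \emph{cubical lattice} $\cC(k_1,\dots,k_r)$ has as vertices the $v\in\Z^r$ with $0\le v_i\le k_i$, and has edges $v\to v+e_i$. The \emph{rank} of $v$ is $v_1+\dots+v_r$.

\begin{definition}
A \emph{cubulation} of the Bruhat graph of $[1,y]$ is a bijection from the vertices of a cubical lattice $\cC(k_1,\dots,k_r)$ onto $[1,y]$ which takes edges to edges and rank to length. If one exists, we call $y$ \emph{cubulable}.
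\end{definition}

Counting vertices by rank then gives $p_y(q)=\prod_i[k_i+1]_q$.

\begin{rmk}\label{rmk:long}
The condition on rank does not follow from the condition on edges. In the dihedral group of order $12$, any two elements whose lengths differ by an odd number are adjacent in the Bruhat graph. Since $W(q)=[2]_q[6]_q=[2]_q[3]_q(1+q^3)$, there is a bijection $\varphi$ from the vertices of $\cC(1,2,1)$ to $W$ with $\ell(\varphi(v))=v_1+v_2+3v_3$. It takes edges to edges, although $W(q)\ne[2]_q[3]_q[2]_q$.
\end{rmk}

\section{Cubulations and Poincar\'e series}\label{sec:proof}

In this section $(W,S)$ is minimal nonspherical of rank $n$, and $p_y$ is a product of $q$-analogs for infinitely many $y$. We factor $W(q)$ in Section~\ref{sec:product}, constrain the factors in Sections~\ref{sec:infinity} and~\ref{sec:short}, and identify the diagram in Section~\ref{sec:diagram}.

\subsection{A product formula}\label{sec:product}

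The following statement, and the use of blocks in its proof, come from \cite[Propositions~5.5 and~5.6]{BMT}.

\begin{prop}\label{prop:product}
There are $N\ge0$ and integers $a_1,\dots,a_N\ge2$ such that
\begin{equation}\label{eq:product}
(1-q)^n\,W(q)=\prod_{i=1}^N(1-q^{a_i}).
\end{equation}
\end{prop}

\begin{proof}
Let $L$ exceed the length of every element of every $W_J$ with $J\ne S$. If $\ell(y)\ge kL$, then a reduced word for $y$ begins with $k$ blocks of $L$ letters, and each block contains every generator. By (F1), every element of length at most $k$ lies below $y$. Thus $p_y(q)\to W(q)$ coefficientwise as $\ell(y)\to\infty$.

Choose $y_1,y_2,\dots$ with $L\le\ell(y_j)\to\infty$ and with each $p_{y_j}$ a product of $q$-analogs. The coefficient of $q$ in $p_{y_j}$ is $n$, so exactly $n$ of the factors differ from $1$. Hence
\[
(1-q)^np_{y_j}(q)=\prod_{i=1}^n(1-q^{a_{ij}}),\qquad a_{ij}\ge2.
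\]
Pass to a subsequence along which, for each $i$, the integer $a_{ij}$ is either constant or tends to infinity. Factors of the second kind tend to $1$, and the limit is~\eqref{eq:product}.
\end{proof}

\subsection{The value at infinity}\label{sec:infinity}

We next compare~\eqref{eq:product} with the classical alternating sum.

\begin{lemma}\label{lem:infinity}
We have $a_1+\dots+a_N=n$, and $N$ is odd.
\end{lemma}

\begin{proof}
For each $w$, the set $A(w)=\{s\in S\mid \ell(ws)>\ell(w)\}$ is nonempty by (F3), so
\[
\sum_{J\subseteq S}(-1)^{|J|}W^J(q)=\sum_{w\in W}q^{\ell(w)}\sum_{J\subseteq A(w)}(-1)^{|J|}=0.
\]
Dividing by $W(q)$ and using (F3) again gives
\[
\frac{(-1)^{n+1}}{W(q)}=1+\sum_{\emptyset\ne J\subsetneq S}\frac{(-1)^{|J|}}{W_J(q)}.
\]
Each $W_J(q)$ on the right is a nonconstant polynomial. So this is an identity of rational functions, whose right side tends to $1$ as $q\to\infty$. By~\eqref{eq:product}, the left side is asymptotic to $(-1)^{N+1}q^{\,n-(a_1+\dots+a_N)}$.
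\end{proof}

\subsection{Elements of lengths two and three}\label{sec:short}

Let $\G$ have $E$ edges, $H$ heavy edges, and $T$ triangles. Let $P=\sum_{s\in S}\binom{d_s}{2}$, where $d_s$ is the degree of $s$, so that $P$ counts the pairs of edges with a common vertex. Write $\nu_k$ for the number of $i$ with $a_i=k$.

\begin{lemma}\label{lem:short}
We have $\nu_2=n-E$ and $\nu_3=E-P+T-H$.
\end{lemma}

\begin{proof}
Let $c_k$ be the number of elements of length $k$, which we find using (F2). A pair of generators has two different products if it is an edge, and one otherwise. A triple of generators spanning $0$, $1$, $2$, or $3$ edges has $1$, $2$, $4$, or $6$ different products, respectively. In each case this number is
\[
1+\#\{\text{edges}\}+\#\{\text{pairs of edges}\}-\#\{\text{triangles}\},
\]
counted within the triple. The remaining elements of length three have the form $sts$; each edge gives one, and each heavy edge gives a second. As an edge lies in $n-2$ triples,
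\[
c_2=\binom n2+E,\qquad c_3=\binom n3+(n-2)E+P-T+E+H.
\]
On the other hand, \eqref{eq:product} gives $W(q)\equiv(1-\nu_2q^2-\nu_3q^3)(1-q)^{-n}\pmod{q^4}$, so
\[
c_2=\binom n2+n-\nu_2,\qquad c_3=\binom n3+n(n-\nu_2)-\nu_3.
\]
Comparing the two pairs of formulas proves the lemma.
\end{proof}

\subsection{Identifying the diagram}\label{sec:diagram}

We can now prove the main theorem.

\MainTheorem*

\begin{proof}
If $n=2$, then $W$ is the infinite dihedral group, so assume $n\ge3$.

\emph{Suppose that $\G$ contains a cycle.} By (F4) and minimality, every cycle passes through all the vertices, so $\G$ is an $n$-cycle. Then $E=P=n$, and Lemma~\ref{lem:short} gives $\nu_3=T-H$. If $n\ge4$, then $T=0$, which forces $H=0$. If $n=3$, then $T=1$, and $\nu_3=1$ because the $a_i\ge2$ sum to $3$; again $H=0$. Thus $(W,S)$ is of type $\tilde A_{n-1}$.

\emph{Suppose instead that $\G$ is a tree.} Now $E=n-1$, $T=0$, and $\sum_s(d_s-1)=n-2$. Since $\binom d2=(d-1)+\binom{d-1}2$, Lemma~\ref{lem:short} gives
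\[
\nu_2=1,\qquad \nu_3=1-\delta,\qquad\text{where }\ \delta=H+\sum_{s\in S}\binom{d_s-1}{2}.
\]
If $\delta=0$, then $\G$ is the path $A_n$ and $W$ is finite. So $\delta=1$ and $\nu_3=0$. Thus one $a_i$ equals $2$ and all the others are at least $4$. By Lemma~\ref{lem:infinity}, their number is odd and their sum is $n\ge3$. So there are at least three of them, and
\[
n\ge2+4+4=10.
\]

As $\delta=1$, either $\G$ is a path with exactly one heavy edge, or it has no heavy edge and exactly one branch vertex, of degree three. Call the paths attached to the heavy edge or to the branch vertex the \emph{arms}. There are at most three arms, containing at least eight vertices in all, so a longest arm has at least three vertices. Delete its last vertex. What remains is a connected diagram of a finite group, with at least nine vertices and with a heavy edge or a branch vertex. By (F4) it is $B_{n-1}$ or $D_{n-1}$. These diagrams have only one arm with two or more vertices, which must be the arm we shortened. Hence $\G$ is $B_n$ or $D_n$, and $W$ is finite, a contradiction.
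\end{proof}

\section{Cubulations in arbitrary Coxeter systems}\label{sec:general}

We turn to Theorem~\ref{thm:general}. Section~\ref{sec:restriction} shows that cubulations restrict to parabolic subgroups, and Section~\ref{sec:construction} constructs an infinite family in each type $\tilde A_{n-1}$.

\subsection{Restriction to parabolic subgroups}\label{sec:restriction}

By (F1), each $W_J$ is closed downwards in Bruhat order, and the interval below an element of $W_J$ is the same in $W_J$ as in $W$.

\begin{lemma}\label{lem:restrict}
If $y$ is cubulable and $J\subseteq S$, then $[1,y]\cap W_J=[1,y']$ for a cubulable $y'\in W_J$.
\end{lemma}

\begin{proof}
An element $z\notin W_J$ covers at most one element of $W_J$. Indeed, such an element arises from a fixed reduced word for $z$ by deleting one letter, which must be the only letter outside $J$.

Let $\varphi$ be a cubulation for $y$. The set $I=\varphi^{-1}(W_J)$ contains $0$ and is closed downwards. By the previous paragraph, a vertex with at least two nonzero coordinates lies in $I$ as soon as its lower neighbors do. Induction on rank shows that $I$ is the vertex set of $\cC(k_1',\dots,k_r')$, where $k_i'$ is maximal with $k_i'e_i\in I$. For $y'=\varphi(k_1',\dots,k_r')$ we have $\varphi(I)\subseteq[1,y']\subseteq[1,y]\cap W_J=\varphi(I)$.
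\end{proof}

\subsection{Construction in type \texorpdfstring{$\tilde A_{n-1}$}{affine A}}\label{sec:construction}

Let $n\ge2$. The group of type $\tilde A_{n-1}$ consists of the bijections $f\colon\Z\to\Z$ with $f(i+n)=f(i)+n$ whose \emph{window} $f(1),\dots,f(n)$ has sum $\binom{n+1}2$. Its reflections are the $t_{ij}$ with $i<j$ and $i\not\equiv j\pmod n$, and $s_i=t_{i,i+1}$. Right multiplication by $t_{ij}$ exchanges the entries in positions $i+an$ and $j+an$ for all $a\in\Z$, and lowers length exactly when $f(i)>f(j)$ \cite[Section~8.3]{BB}. Put
\[
\gamma_i(f)=\#\{j>i\mid f(j)<f(i)\}.
\]
Bj\"orner and Brenti~\cite{BB96} proved that $\ell(f)=\gamma_1(f)+\dots+\gamma_n(f)$, and that $(\gamma_1,\dots,\gamma_n)$ is a bijection from the group onto the set of vectors in $\N^n$ with a zero entry.

The intervals below belong to the known spiral family; see Mitchell~\cite{Mitchell} and Billey and Crites~\cite{BC}. The last step of the proof is modeled on the three levels used for $n=3$ in \cite[Section~6.2]{BMT}.

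\begin{prop}\label{prop:spiral}
For $m\ge0$, the set $X_m=\{f\mid f(i)\le n+m\text{ for all }i\le n\}$ is an interval $[1,y_m]$, and it is cubulated by $\cC(n-1,\,m+n-2,\dots,m+1,m)$.
\end{prop}

\begin{proof}
If $f\in X_m$, the number of $j>n$ with $f(j)\le n+m$ is
\[
\sum_{i=1}^n\Bigl\lfloor \frac{n+m-f(i)}{n}\Bigr\rfloor=m,
\]
because the window entries are distinct modulo $n$ and sum to $\binom{n+1}2$. Hence $\gamma_i(f)\le m+n-i$ for $1\le i\le n$, with equality if $f(i)=n+m$. Applying the equality to the largest window entry of an arbitrary $f$ shows that these inequalities characterize $X_m$. So $(\gamma_2,\dots,\gamma_n)$ identifies $U=\{g\in X_m\mid\gamma_1(g)=0\}$ with the vertices of $\cC(m+n-2,\dots,m)$. Note that $\gamma_1(g)=0$ means that $g(1)$ is the least window entry.

We claim that each edge of this lattice is right multiplication by a reflection. Let $g\in U$ and $2\le i\le n$, and let $g(j)$ be the least entry exceeding $g(i)$ with $j>i$. Some $p\equiv1\pmod n$ has $g(i)<g(p)<g(i)+n$, and $p\ge n+1>i$ because $g(1)<g(i)$. Therefore $g(j)<g(i)+n$. It follows that $j\not\equiv i\pmod n$, and that the ranges $[g(i)+an,\,g(j)+an]$ are disjoint. Multiplication by $t_{ij}$ exchanges the two ends of each range, so it can alter comparisons only within a range. Entries strictly inside a range stand to the left of both ends, by the choice of $j$. Thus $\gamma_i$ increases by one, and the other coordinates do not change. This proves the claim.

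Since $X_m$ is invariant under permuting the window, each of its elements is uniquely $gu$ with $g\in U$ and $u=s_1s_2\cdots s_k$, where $0\le k\le n-1$. Each letter of $u$ moves the least window entry one step to the right, so $\ell(gu)=\ell(g)+k$. Raising $k$ by one multiplies by a simple reflection. An edge $g\to gt$ in $U$ gives an edge $gu\to gtu=gu(u^{-1}tu)$. We thus have a bijection from the stated lattice to $X_m$ which takes edges to edges and rank to length.

Every element of $X_m$ therefore lies below the image $y_m$ of the top vertex. A reflection that lowers length moves larger entries to the right, and so cannot increase $\max_{i\le n}f(i)$. Hence $X_m$ is closed downwards, and $X_m=[1,y_m]$.
\end{proof}

\GeneralTheorem*

\begin{proof}
A subsystem of type $\tilde A_k$ contains infinitely many cubulable elements, by Proposition~\ref{prop:spiral}.

Conversely, suppose that there are infinitely many cubulable $y$. Let $L$ exceed the length of every element of every finite $W_J$, and cut a reduced word for each such $y$ into blocks of $L$ letters, ignoring any remainder. The letters of a block generate an infinite group, so they include a set $J$ with $(W_J,J)$ minimal nonspherical. As $S$ is finite, there is one such $J$ for which, given any $k$, some cubulable $y$ has $k$ blocks containing $J$. For this $y$, the set $[1,y]\cap W_J$ contains all elements of $W_J$ of length at most $k$. By Lemma~\ref{lem:restrict}, the group $W_J$ has cubulable elements of unbounded length. Theorem~\ref{thm:main} now shows that $(W_J,J)$ is of type $\tilde A_{|J|-1}$.
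\end{proof}

\end{document}
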